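\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\mrg}{merge}

\title{Listing the triangulations of a planar point set with constant delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangulations of a set of $n$ points in the plane can be listed in linear space and in time $\cO(\log\log n)$ per triangulation, by an algorithm of Bespamyatnikh from 2002.
It has been an open question whether constant delay is possible.
We answer this question affirmatively.
Our algorithm is deterministic, uses $\cO(n)$ space, and after $\cO(n\log n)$ initialization time it produces each triangulation in worst-case time~$\cO(1)$.
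The points need not be in general position, and any set of non-crossing edges may be prescribed, so the result also covers lattice triangulations and polygons with holes.
The listing is a cyclic Gray code with at most three flips between consecutive triangulations, and we show that three cannot be replaced by two, even for simple polygons.
As a consequence, all crossing-free graphs on a point set can also be listed with constant delay in linear space.
\end{abstract}

\maketitle

\section{Introduction}

Triangulations are among the basic objects of discrete and computational geometry.
Many questions about them, such as optimizing a cost function without useful structure or testing a conjecture on a given point set, lead to the task of inspecting all of them one after the other.
As their number is typically exponential, one wants to spend as little time as possible on each, and to store little more than the current one.
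In this paper we solve this task with optimal bounds for both time and space.

\subsection{Triangulations and flips}

Let $P$ be a set of $n$ points in the plane, not all on a line.
An \emph{edge} is a segment that joins two points of~$P$ and contains no third one.
Two distinct edges \emph{cross} if their relative interiors meet.
A \emph{crossing-free graph} is a set of pairwise non-crossing edges, and a \emph{triangulation} is an inclusion-maximal such set.
It has fewer than $3n$ edges, and it subdivides the convex hull of~$P$ into fewer than $2n$ triangles.

For a crossing-free graph~$F$ we write $\cT(P,F)$ for the set of triangulations that contain~$F$.
Taking $F=\emptyset$ gives all triangulations of~$P$.
We obtain the triangulations of a polygon, possibly with holes and interior points, by letting $F$ consist of its boundary and a fixed triangulation of the rest of the convex hull.
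Collinear points are allowed, which matters for lattice triangulations~\cite{KZ03}.

An edge of $T\in\cT(P,F)$ is \emph{flippable} if it is not in~$F$ and lies in two triangles whose union is a strictly convex quadrilateral.
A \emph{flip} exchanges it for the other diagonal of this quadrilateral.
Lawson~\cite{Law72} showed that any two triangulations of~$P$ are connected by flips, and Hurtado, Noy, and Urrutia~\cite{HNU99} showed that $\Omega(n^2)$ flips may be needed.
For further background see~\cite{DRS10}.

\subsection{Generation algorithms}
\label{sec:previous}

As is usual, a generation algorithm keeps one object in a data structure, modifies it in place, and signals a \emph{visit} whenever the next object is ready.
Its \emph{delay} is the maximum time between two visits, and an algorithm with constant delay is called \emph{loopless}~\cite{Ehr73}.

For points in convex position, triangulations correspond to binary trees, and loopless algorithms are classical; see Lucas, Roelants van Baronaigien, and Ruskey~\cite{LRR93}.
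In this case every diagonal is flippable.
For other point sets, the available flips change all the time and have to be found.

Avis and Fukuda~\cite{AF96} applied their reverse search technique to list the triangulations of a point set in time~$\cO(n)$ each.
Bespamyatnikh~\cite{Bes02} introduced a search tree based on a lexicographic order, and reduced the time to $\cO(\log\log n)$ per triangulation, in linear space.
Katoh and Tanigawa~\cite{KT09a} extended this tree and this time bound to prescribed edges.
To our knowledge these are the best bounds so far for algorithms with polynomial space.
The question whether all triangulations can be listed with constant delay is recorded, together with Bespamyatnikh's result, in Wasa's catalogue of enumeration algorithms~\cite[Section~2.43.10]{Was16}.

A different line of work encodes all triangulations as paths in one large acyclic digraph.
In this way Alvarez and Seidel~\cite{AS13} count triangulations in time~$\cO(n^22^n)$, and Wettstein~\cite{Wet17} counts and lists many other crossing-free structures.
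These methods need exponential space.

\subsection{Our results}

We work on a random access machine with words of $\cO(\log n)$ bits.
The points are accessed only through comparisons of coordinates and orientation tests for triples, which have unit cost.

\subsubsection{A loopless algorithm for triangulations}

Our main result answers the question mentioned before.

\begin{theorem}
\label{thm:main}
Let $P$ be a set of $n$ points in the plane, not all on a line, and let $F$ be a crossing-free graph on~$P$.
There is a deterministic algorithm that visits every triangulation in $\cT(P,F)$ exactly once, with worst-case delay~$\cO(1)$, using $\cO(n)$ space and $\cO(n\log n)$ initialization time.
Any two consecutive triangulations, including the last and the first, differ by at most three flips.
The first triangulation can be chosen arbitrarily.
\end{theorem}

We use essentially the search tree of~\cite{Bes02,KT09a}, and our contribution is the way in which it is traversed.
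There are two ideas.

The first is that the tree has a very regular shape.
If the children of each node are ordered suitably, then the $i$th child has between $i-5$ and $i+5$ children of its own, and their sorted list can be obtained from that of the parent in time~$\cO(i)$.
This makes priority queues unnecessary, and it gives constant time on average.
However, it requires one list for every ancestor of the current node, and the tree may have quadratic depth.

The second idea is to discard all of these lists after every $n$ steps.
We show that the traversal can be resumed from nothing but the current triangulation and one marked triangle, in such a way that the next $n$ steps cost $\cO(n)$ time in total.
The reason is that a single scan over the triangles recovers the missing information for all ancestors that are met during these steps.
This yields the bounds on space and on the worst-case delay simultaneously.

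\subsubsection{Three flips are necessary}

In the generality of Theorem~\ref{thm:main}, the number of flips is best possible.

\begin{theorem}
\label{thm:three}
There is a simple polygon with nine vertices whose triangulations have no cyclic listing in which any two consecutive ones differ by at most two flips.
\end{theorem}

\subsubsection{Crossing-free graphs}

Aichholzer, Aurenhammer, Huemer, and Vogtenhuber~\cite{AAHV07} gave a Gray code for all crossing-free graphs on a point set, and Katoh and Tanigawa~\cite{KT09b} list these graphs in constant time on average.
We obtain constant time in the worst case.

\begin{theorem}
\label{thm:graphs}
All crossing-free graphs on~$P$ can be listed with worst-case delay~$\cO(1)$, using $\cO(n)$ space and $\cO(n\log n)$ initialization time.
\end{theorem}

\subsection{Outline of this paper}

In Section~\ref{sec:tree} we define the search tree and establish its shape.
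In Section~\ref{sec:algo} we describe the traversal and prove Theorem~\ref{thm:main}.
Theorems~\ref{thm:three} and~\ref{thm:graphs} are proved in Sections~\ref{sec:three} and~\ref{sec:graphs}, respectively.
Some open problems are collected in Section~\ref{sec:open}.

\section{A search tree for triangulations}
\label{sec:tree}

We fix $P$ and~$F$, and all triangulations are from~$\cT(P,F)$.
We develop the search tree from scratch, as we need a precise description of the children of a node, and as we allow collinear points.

\subsection{Splitting and merging triangles}

We number the points $1,\ldots,n$ in lexicographic order of their coordinates, and we identify points with their numbers.
Seen from a point~$w$, the smaller points are exactly those whose direction has an angle in $(90^\circ,270^\circ]$.
In particular, $w$ is not a convex combination of smaller points.

We write a triangle as $t=(w,a,b)$, where $w$ is its largest vertex, and the direction from $w$ to~$a$ has a smaller angle than the direction from $w$ to~$b$.
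We call $w$ the \emph{tip} and $ab$ the \emph{base} of~$t$.
The \emph{scan order} sorts the triangles of a triangulation by decreasing tip, and those with the same tip by increasing angle of their directions from the tip.
The words `earlier' and `later' refer to this order.
Two triangles can be compared in constant time, and the outcome does not depend on the rest of the triangulation.

A triangle $t=(w,a,b)$ of a triangulation~$T$ is called
\begin{itemize}[leftmargin=6mm]
\item \emph{splittable}, if $ab$ is flippable and $w$ is the largest corner of the quadrilateral around~$ab$;
\item \emph{mergeable}, if $wa$ is flippable and $w$ is the largest corner of the quadrilateral around~$wa$.
\end{itemize}
We write $\spl(T,t)$ and $\mrg(T,t)$ for the results of these two flips, respectively.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (3,0)--(1,1)--(-0.2,0)--(1,-1)--cycle;
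\draw[very thick] (1,1)--(1,-1);
\node[right] at (3,0) {$w$};
\node[above] at (1,1) {$a$};
\node[below] at (1,-1) {$b$};
\node[left] at (-0.2,0) {$x$};
\node at (1.7,0) {$t$};
\node at (0.55,0) {$r$};
\draw[->] (3.9,0.15)--node[above]{split $t$} (5.9,0.15);
\draw[<-] (3.9,-0.15)--node[below]{merge $t^+$} (5.9,-0.15);
\begin{scope}[xshift=7cm]
\draw (3,0)--(1,1)--(-0.2,0)--(1,-1)--cycle;
\draw[very thick] (3,0)--(-0.2,0);
\node[right] at (3,0) {$w$};
\node[above] at (1,1) {$a$};
\node[below] at (1,-1) {$b$};
\node[left] at (-0.2,0) {$x$};
\node at (1.2,0.4) {$t^-$};
\node at (1.2,-0.4) {$t^+$};
\end{scope}
\end{tikzpicture}
\caption{Splitting and merging.}
\label{fig:flip}
\end{figure}

Suppose that $t=(w,a,b)$ is splittable, and let $r$ be the other triangle on its base, with third vertex~$x$; see Figure~\ref{fig:flip}.
The tip of~$r$ is smaller than~$w$, so $r$ is later than~$t$.
The flip replaces $t$ and~$r$ by $t^-:=(w,a,x)$ and $t^+:=(w,x,b)$, which subdivide the angle of~$t$ at~$w$.
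Consequently:
\begin{equation}
\label{eq:prefix}
\parbox{0.85\textwidth}{The scan order of $\spl(T,t)$ starts with the triangles of~$T$ that are earlier than~$t$, followed by $t^-$ and then by~$t^+$.}
\end{equation}
The triangle~$t^+$ is mergeable, and merging it restores~$T$.
Conversely, every merge is the inverse of a split in this way.
Here we use that an edge created by a flip crosses the edge it replaces, so it is not in~$F$.

\begin{lemma}
\label{lem:local}
Let $t$ be splittable in~$T$, let $T':=\spl(T,t)$, and let $u$ be a triangle of~$T$ that is earlier than~$t$.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item The triangle $u$ is mergeable in~$T'$ if and only if it is mergeable in~$T$.
\item Unless the base of~$u$ is one of the four sides of the quadrilateral $t\cup r$, the triangle $u$ is splittable in~$T'$ if and only if it is splittable in~$T$.
\item If $t^-$ is mergeable in~$T'$, then $t$ is mergeable in~$T$.
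\end{enumerate}
\end{lemma}

\begin{proof}
The quadrilateral in a merge of~$u$ consists of $u$ and an earlier triangle with the same tip.
Hence (a) follows from~\eqref{eq:prefix}.
Whether $u$ is splittable depends only on $u$ and the other triangle on its base, which proves~(b).

For~(c), let $s=(w,z,a)$ be the other triangle of~$T'$ on the edge $wa\notin F$.
It is also a triangle of~$T$.
The angle of the quadrilateral $s\cup t$ at~$w$ is less than $180^\circ$, because $z,a,b<w$.
Its angle at~$a$ is obtained from that of $s\cup t^-$ by subtracting the angle of~$r$ at~$a$, so it is less than $180^\circ$ as well.
Thus $s\cup t$ is strictly convex, with largest corner~$w$.
\end{proof}

\subsection{The root}

The next lemma is a version of the results in~\cite{Bes02,KT09a} about lexicographically extremal triangulations.
We prove it by the standard lifting argument for Delaunay and regular triangulations; cf.~\cite{DRS10}.

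\begin{lemma}
\label{lem:root}
Exactly one triangulation in $\cT(P,F)$ has no mergeable triangle, and repeated merging leads from every triangulation to this one.
\end{lemma}

\begin{proof}
A merge decreases the sum, over all edges, of the larger endpoint.
Therefore repeated merging terminates, and it remains to prove uniqueness.

We give the point~$i$ the height $h(i):=M^i$, where $M$ is sufficiently large in terms of~$P$.
For a triangulation~$T$, let $g_T$ be the function on the convex hull of~$P$ that agrees with $h$ on~$P$ and is affine on every triangle of~$T$.
We claim that if $T$ has no mergeable triangle, then $g_T$ has a strictly convex fold along every interior edge $pq\in T\setminus F$.

Let $x$ and~$y$ be the third vertices of the two triangles on~$pq$.
The segment $xy$ meets the line through $p$ and~$q$ in a point $\gamma x+\delta y=\alpha p+\beta q$, where $\gamma,\delta>0$ and $\alpha+\beta=\gamma+\delta=1$.
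The fold is strictly convex if and only if
\begin{equation}
\label{eq:fold}
\gamma h(x)+\delta h(y)-\alpha h(p)-\beta h(q)>0.
\end{equation}
By the choice of~$M$, the sign of the left-hand side is the sign of the coefficient of the largest point that has a nonzero coefficient.
If \eqref{eq:fold} fails, we may thus assume that this point is~$p$ and that $\alpha>0$.
If $\beta\leq 0$, then $\alpha p=\gamma x+\delta y+|\beta|q$ expresses $p$ as a convex combination of smaller points, which is impossible.
So $\alpha,\beta>0$.
This means that $pq$ is flippable and $p$ is the largest corner of its quadrilateral, so one of its two triangles is mergeable.
This proves the claim.

Now suppose that $T\neq T'$ both have no mergeable triangle, and let $e\in T\setminus T'$.
The relative interior of~$e$ contains no point of~$P$.
As $T'$ is maximal, $e$ crosses at least one edge~$e'$ of~$T'$.
All such crossings are transversal, and none of the crossed edges is in~$F$, because $F\subseteq T$.
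By the claim, $g_{T'}$ is convex and not affine on~$e$.
The function $g_T$ is affine on~$e$ and has the same values at the endpoints, so $g_{T'}<g_T$ on the relative interior of~$e$.
Symmetrically, $g_T<g_{T'}$ on the relative interior of $e'\in T'\setminus T$.
At the crossing point of $e$ and~$e'$ we obtain a contradiction.
\end{proof}

We call this triangulation the \emph{root}.
The \emph{parent} of any other triangulation is obtained by merging its earliest mergeable triangle.
By Lemma~\ref{lem:root}, this defines a rooted tree on $\cT(P,F)$, the \emph{search tree}.

\subsection{The children of a node}

The children of~$T$ are the triangulations $\spl(T,t)$ in which $t^+$ is the earliest mergeable triangle.
We let $A(T)$ be the list of these triangles~$t$, in scan order.
Different entries have different bases and hence give different children.
The child given by the $i$th entry is the \emph{$i$th child} of~$T$.

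\begin{lemma}
\label{lem:children}
A splittable triangle~$t$ of~$T$ belongs to~$A(T)$ if and only if
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item no triangle earlier than~$t$ is mergeable in~$T$, and
\item $t^-$ is not mergeable in $\spl(T,t)$.
\end{enumerate}
In this case, the entries of~$A(T)$ before~$t$ are precisely the splittable triangles earlier than~$t$.
\end{lemma}

\begin{proof}
The first part follows from~\eqref{eq:prefix} and Lemma~\ref{lem:local}~(a).
For the second part, let $u$ be splittable and earlier than $t\in A(T)$.
Then $u$ satisfies~(i).
Moreover, $u$ itself is not mergeable, so it satisfies~(ii) by Lemma~\ref{lem:local}~(c).
\end{proof}

We store the current triangulation as a doubly connected edge list, with one record per edge and a pointer from every point to an incident edge.
A flip takes constant time, and the new edge takes over the record of the old one.
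We refer to a triangle by its tip and the record of its base.
Such a reference is unaffected by flips that preserve the triangle, and it is valid again after any sequence of flips has been undone in reverse order.
We can test in constant time whether a triangle is splittable or mergeable, and by a trial flip we can also test condition~(ii).

The following lemma describes the shape of the search tree.

\begin{lemma}
\label{lem:shape}
Let $T'$ be the $i$th child of~$T$.
Then $i-5\leq |A(T')|\leq i+5$.
Moreover, given~$T$ and the first $i$ entries of~$A(T)$, we can pass to~$T'$ and compute~$A(T')$ in time~$\cO(i)$.
\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_i$ be these entries, and put $t:=t_i$.
By Lemma~\ref{lem:children}, $t_1,\ldots,t_{i-1}$ are the triangles earlier than~$t$ that are splittable in~$T$.
The earliest mergeable triangle of~$T'$ is~$t^+$.
Thus, by Lemmas~\ref{lem:children} and~\ref{lem:local}~(c), the list $A(T')$ consists of all splittable triangles of~$T'$ earlier than~$t^+$, and possibly $t^+$ itself.

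By~\eqref{eq:prefix} and Lemma~\ref{lem:local}~(b), we therefore obtain $A(T')$ from $(t_1,\ldots,t_{i-1})$ by inserting or deleting at most four triangles adjacent to the flipped quadrilateral, and by appending at most the two triangles $t^-$ and~$t^+$.
This gives the bounds on the length.
Each of these six triangles is tested in constant time, and copying and editing the list takes time~$\cO(i)$.
\end{proof}

\section{Efficient traversal and proof of Theorem~\ref{thm:main}}
\label{sec:algo}

\subsection{The tour and the visiting rule}

The \emph{tour} is the depth-first traversal of the search tree that treats the children of each node~$T$ in the order of~$A(T)$.
A \emph{step} of the tour moves along one tree edge, so it is a single flip.
We regard the tour as a closed walk, and we call the moment at which it has finished the last child of the root and begins anew the \emph{turnover}.

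A \emph{position} on the tour is given by a pair~$(T,c)$.
Here $c=\bot$ means that no child of~$T$ has been treated yet, and $c\in A(T)$ means that the tour has just returned from $\spl(T,c)$.
We treat $\bot$ as a dummy triangle with tip~$n+1$ that is neither splittable nor mergeable.

Fix any $T_0\in\cT(P,F)$, and call a triangulation \emph{even} or \emph{odd} according to the parity of its distance from~$T_0$ in the search tree.
We start the tour in $(T_0,\bot)$, and we use the following visiting rule.
The root is visited at the turnover.
Any other even node is visited right after the step from its parent, and any other odd node is visited right before the step to its parent.
Thus every triangulation is visited once per revolution, beginning with~$T_0$.
This alternation goes back to Sekanina~\cite{Sek60} and is a standard tool in enumeration~\cite{NU04}.
We include the short proof of its main property.

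\begin{lemma}
\label{lem:gap}
There are at most three steps between any two cyclically consecutive visits.
\end{lemma}

\begin{proof}
Otherwise the tour passes through three nodes $X,Y,Z$ in a row without a visit.
If $Y$ is a child of~$X$, then $Y$ is odd, as it is not visited on arrival.
If $Y$ is the parent of~$X$, then $X$ is even, as it is not visited on departure, and again $Y$ is odd.
As $Y$ is not visited on departure, $Z$ is not its parent.
So $Z$ is an even child of~$Y$ and is visited on arrival, a contradiction.
\end{proof}

\subsection{Resuming the tour in linear time}

We cut one revolution of the tour into \emph{blocks} of $n$ steps, where the last block may be shorter.
Each block is computed from its starting position alone.

We use the following subroutine.
To \emph{explore} the $i$th child~$T'$ of~$T$, given the first $i$ entries of~$A(T)$, we flip to~$T'$ and compute $A(T')$ by Lemma~\ref{lem:shape}, we recursively explore the children of~$T'$ in order, and we flip back to~$T$.

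For the starting node of a block and its ancestors, the lists $A(T)$ are not available.
For these nodes we move a cursor~$c$ through the scan order.

\medskip
\noindent\textbf{Algorithm~B} (One block of the tour).
Given a position $(T,c)$, this algorithm continues the tour from there.
It is halted, possibly in the middle of an exploration, once it has made $n$ steps or the revolution is complete.
\begin{enumerate}[label=\textbf{B\arabic*.},leftmargin=10mm]
\item{} [Initialize] Let $U$ be the set of splittable triangles of~$T$ that are earlier than~$c$.
\item{} [Climb] While $c$ is mergeable, do the following: Set $T\gets\mrg(T,c)$, let $t$ be the new triangle with $t^+=c$, set $c\gets t$, and update $U$ to be the set of splittable triangles earlier than~$c$.
\item{} [Advance] If $c$ is splittable, add it to~$U$.
If $c$ is the last triangle of~$T$, report the turnover and set $c\gets\bot$ and $U\gets\emptyset$.
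Then move $c$ to the next triangle in scan order.
\item{} [Explore] If $c$ is splittable and $c^-$ is not mergeable in $\spl(T,c)$, then sort a copy of~$U$, append~$c$, and use this list to explore $\spl(T,c)$.
Go to~B2.
\end{enumerate}

\begin{lemma}
\label{lem:correct}
Algorithm~B follows the tour.
\end{lemma}

\begin{proof}
We claim that the following holds whenever the loop condition in~B2 is tested.
No triangle earlier than~$c$ is mergeable; $U$ is the set of splittable triangles earlier than~$c$; and the tour is at~$T$, with precisely the children $\spl(T,t)$ for $t\in A(T)$ later than~$c$ still to be treated.
Initially this is true by Lemma~\ref{lem:children}.

If $c$ is mergeable, then it is the earliest mergeable triangle.
By Lemma~\ref{lem:children}~(i), no entry of~$A(T)$ is later than~$c$.
So the tour moves to the parent, and so does~B2.
The new value of~$c$ is the entry of the parent's list that leads to the node just left, and the claim is preserved by Lemma~\ref{lem:children}.

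Now suppose that $c$ is not mergeable.
If it is the last triangle, then $T$ has no mergeable triangle and no untreated child, so the tour is at the turnover.
In either case, after~B3 no triangle earlier than~$c$ is mergeable, and $U$ is correct.
By Lemma~\ref{lem:children}, the test in~B4 succeeds if and only if $c\in A(T)$, and then the list built there is the initial part of~$A(T)$ that ends with~$c$.
The exploration traverses the subtree of this child and restores~$T$, so the claim holds again.
\end{proof}

\begin{lemma}
\label{lem:block}
Algorithm~B can be implemented so that every block takes $\cO(n)$ time and space.
\end{lemma}

\begin{proof}
We keep $U$ as an unsorted doubly linked list, with a pointer to each entry stored at the record of its base.
Line~B1 takes time~$\cO(n)$.
An iteration of~B2 is a step of the tour, and it takes constant time, because by~\eqref{eq:prefix} and Lemma~\ref{lem:local}~(b) the update of~$U$ concerns only $t^-$ and at most four triangles adjacent to the flipped quadrilateral.
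The remaining work falls into three parts.

\smallskip
\emph{Advancing the cursor.}
Consider the number of triangles of~$T$ that are later than~$c$.
It starts below~$2n$.
By~\eqref{eq:prefix}, it increases by~1 in each iteration of~B2.
It increases by less than~$2n$ at the turnover, which occurs at most once, and a completed exploration does not change it.
It decreases by~1 whenever $c$ advances.
Hence B3 and the tests in B2 and~B4 are executed $\cO(n)$ times.

Next we explain how to find the successor of a triangle $c=(w,a,b)$.
Any two consecutive edges from~$w$ to smaller points, ordered by angle, enclose an angle of less than~$180^\circ$ that contains no other edge at~$w$.
They therefore bound a triangle with tip~$w$.
So if the successor of~$c$ has tip~$w$, then it is the other triangle on the edge~$wb$, and we find it in constant time.
If there is no triangle with tip~$w$ on the other side of~$wb$, or if $c=\bot$ and $w=n+1$, we inspect all triangles around the points $w-1,w-2,\ldots$, until we meet a point that is a tip or run out of points.

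The tip of~$c$ increases only at the turnover, so every point is inspected at most twice in a block.
Its degree at that time is at most its degree at the start of the block, plus the number of steps of the block that create an edge at this point.
These numbers sum to~$\cO(n)$.

\smallskip
\emph{Starting an exploration.}
Let $k:=|U|$ in line~B4.
If $k^2\leq n$ we use insertion sort.
Otherwise we run through all triangles in scan order, which takes time~$\cO(n)$, and pick out those in~$U$.
Together with the computation of~$A(T')$ for $T':=\spl(T,c)$, this takes time $\cO(1+\min\{k^2,n\})$.

As $T'$ is the $(k+1)$st child of~$T$, Lemma~\ref{lem:shape} shows that it has at least $k-4$ children, the $j$th of which has at least $j-5$ children.
The number~$m$ of nodes in the subtree of~$T'$ thus satisfies
\[
m\;\geq\;1+\sum_{j=6}^{k-4}(j-5),
\]
so $1+k^2=\cO(m)$.
If the exploration is completed within the block, then it makes $2m$ steps, and these pay for starting it.
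At most one exploration started in~B4 is not completed, and starting it costs~$\cO(n)$.

\smallskip
\emph{Recursive calls.}
A recursive call that enters the $i$th child of some node spends time~$\cO(i)$, not counting the calls it makes itself.
If $i\leq 6$, we charge this to the entering step.
If $i\geq 7$, then the $(i-1)$st child of the same node has just been explored completely, within the current block.
By Lemma~\ref{lem:shape} it has at least $i-6$ children, and we distribute the cost among the steps that entered them.
Every step receives a total charge of~$\cO(1)$.

\smallskip
Altogether the block takes time~$\cO(n)$.
The lists of the explorations are kept on a stack, whose size is bounded by the time spent.
The stack and the list~$U$ are cleared at the end of the block.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to spread the work of a block evenly.
We do this with an output buffer, which is a well-known device; see e.g.~\cite{Gol93}.

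\begin{proof}[Proof of Theorem~\ref{thm:main}]
We sort the points.
Unless a first triangulation~$T_0$ is given, we compute some $T_0\in\cT(P,F)$ by a standard plane sweep, in time $\cO(n\log n)$ and space~$\cO(n)$; see~\cite[Chapter~3]{BCKO08}.
We make two copies of~$T_0$, a \emph{private} and a \emph{public} one, with the same numbering of edge records.

On the private copy we run Algorithm~B block by block, starting in $(T_0,\bot)$.
For each block we write a transcript of length~$\cO(n)$, which lists the records flipped in its steps and the moments at which a visit is due.
For the visiting rule we keep one parity bit.
The revolution is complete when $T_0$ is due for its second visit, and this visit is omitted.
To detect it, we store the initial endpoints of every edge record, and we maintain the number of records whose endpoints differ from the initial ones.
If this number is zero, then the current triangulation is~$T_0$.
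Conversely, a closed walk in a tree consists of nested pairs of mutually inverse steps, so the number is zero whenever the tour is at~$T_0$.
This bookkeeping takes constant time per step.
By Lemma~\ref{lem:block}, there is a constant~$C$ such that each transcript is computed with at most~$Cn$ instructions.

We compute the first transcript during the initialization.
Then we replay the transcripts on the public copy, making the visits that they prescribe.
With every replayed flip, we also execute up to $C$ instructions of the computation of the next transcript.
Every block except the last has $n$ steps, so each transcript is ready when it is needed.

By Lemma~\ref{lem:correct}, every triangulation in $\cT(P,F)$ is visited exactly once.
By Lemma~\ref{lem:gap}, at most three flips separate cyclically consecutive visits, and hence the delay is~$\cO(1)$.
At any time we store two triangulations, two transcripts and the workspace of one block, which is $\cO(n)$ space.
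\end{proof}

\section{Three flips are necessary}
\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $abc$ be an equilateral triangle.
To the side~$bc$ we attach a triangle $bcd$ with angles $70^\circ,70^\circ,40^\circ$ at $b,c,d$, respectively.
To the side~$bd$ we attach a triangle $bde$ with angles $15^\circ,150^\circ,15^\circ$ at $b,d,e$, respectively.
We call these two triangles an \emph{arm}.
The quadrilateral $abdc$ is strictly convex, with angles $130^\circ$ at $b$ and~$c$.
So is the quadrilateral $abed$, with angles $145^\circ$ at~$b$ and $170^\circ$ at~$d$.
Hence $d$ and~$e$ lie beyond the line~$bc$, in the interior of the cone at~$a$ spanned by $b$ and~$c$.
We attach rotated copies of the arm to the sides $ca$ and~$ab$.
The three arms have disjoint interiors and meet only in $a,b,c$, so we obtain a simple polygon with nine vertices, together with a triangulation~$S$.

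In~$S$, the diagonals $ab$, $bc$ and~$ca$ are flippable.
The diagonal $bd$ and its two copies are not, because of the angle $150^\circ+40^\circ>180^\circ$ at~$d$.
Flipping $bc$ to~$ad$ gives a triangulation~$S'$.
In~$S'$, the diagonals $ab$ and~$ac$ are blocked by angles of $130^\circ+70^\circ$ at $b$ and~$c$, and the two copies of~$bd$ remain blocked.
So the only flips are the one back to~$S$ and the flip of $bd$ to~$ae$, which gives a triangulation~$S''$.
In~$S''$, the diagonal $ad$ is blocked by an angle of $190^\circ$ at~$d$, the diagonal $ab$ is blocked by an angle of $145^\circ+70^\circ$ at~$b$, and $ac$ and the copies of~$bd$ are blocked as before.
So the only flip leads back to~$S'$.

By Lemma~\ref{lem:root}, the flip graph of the polygon is connected.
By symmetry, it thus consists of three paths of length two that start in~$S$.
The only other triangulations within two flips of~$S''$ are $S'$ and~$S$, so in a cyclic listing as in the theorem, $S''$ would be next to~$S$.
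The same holds for the two rotated copies of~$S''$.
This is impossible, as $S$ has only two neighbors in the listing.
\end{proof}

\section{Crossing-free graphs and proof of Theorem~\ref{thm:graphs}}
\label{sec:graphs}

We follow Katoh and Tanigawa~\cite{KT09b} and Razen and Welzl~\cite{RW11} in assigning to every crossing-free graph a canonical triangulation that contains it.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For $T\in\cT(P,\emptyset)$, let $D(T)$ be the set of flippable edges that are incident with the largest corner of their quadrilateral.
For a crossing-free graph $G\subseteq T$, the merges available in $T$ as a member of $\cT(P,G)$ are the flips of the edges in $D(T)\setminus G$.
Applying Lemma~\ref{lem:root} with $F=G$, we see that for every crossing-free graph~$G$ there is exactly one triangulation~$T$ with $D(T)\subseteq G\subseteq T$.

We run the algorithm from Theorem~\ref{thm:main} with $F=\emptyset$.
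For the public copy~$T$, we keep the edges of $T\setminus D(T)$ in an unordered array with back pointers.
A flip affects only the flipped edge and the four sides of its quadrilateral, so this takes constant time per flip.
At each visit of a triangulation~$T$, we run through all subsets~$X$ of this array in the order of the binary reflected Gray code, and we visit $T\setminus X$, represented by marking the edges of~$X$.

For this we use the loopless algorithm of Bitner, Ehrlich, and Reingold~\cite{BER76}, in the form of Algorithm~7.2.1.1L in~\cite{Knu11}.
It starts with $X=\emptyset$ and ends with $|X|=1$.
Its only other data is an array of focus pointers, which is the identity both at the start and on termination.
After removing the one remaining mark, it is therefore ready for the next triangulation, whatever the new length of the array is.
Hence the delay is constant.
\end{proof}

\section{Open problems}
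\label{sec:open}

We close with two questions.

\begin{itemize}[leftmargin=6mm]
\item
The example in Theorem~\ref{thm:three} uses prescribed edges.
If $F=\emptyset$ and $P$ is in general position, is there a loopless algorithm that makes at most two flips, or even a single flip, between consecutive triangulations?

\item
Pointed pseudo-triangulations can be listed in linear space and in time $\cO(\log n)$ each; see~\cite{RSS08}.
Can they be listed with constant delay?
Our argument does not apply directly, because a pseudo-triangle may have many sides, so a flip is no longer local in the sense of Lemma~\ref{lem:local}~(b).
\end{itemize}

\end{document}
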